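# The direct energy cascade in the modified KdV equation for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Fourier spectrum of a modulated wave train in the focusing modified Korteweg–de Vries (mKdV) equation in the limit of large carrier wavenumber. The estimates are uniform for all times, and any fixed number of side bands may be unstable. The spectrum stays exponentially localized at the odd harmonics. To leading order, every cascading mode is an explicit polynomial in the carrier and in free waves with frozen Fourier moduli. We prove the exponential law $\mathcal E_k\propto e^{-\alpha k}$, observed numerically by Dutykh and Tobisch, with upper and lower bounds, and we compute $\alpha$. Contrary to the numerical conclusion, $\alpha$ depends on the amplitude.

**Keywords:** modulational instability; energy cascade; modified KdV equation; complex singularities.

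## 1. Introduction

When a weakly nonlinear wave system is excited in a narrow band, its energy may spread along a discrete chain of modes. Kartashova (2012) [1] proposed a phenomenological model of this process, the $D$-cascade, based on the modulational instability (MI).

Dutykh & Tobisch [2] tested the model on the equation
$$u_t+6u^2u_x+u_{xxx}=0 \tag{1.1}$$
with the periodic data
$$u(x,0)=a(1+\delta\sin K_0x)\sin k_0x,\qquad k_0/K_0\in\mathbb N. \tag{1.2}$$
Their simulations show equidistant peaks which appear almost at once and survive the MI. The energies were fitted by $e^{-\alpha k}$, with $\alpha$ reported to be independent of $a$. The shape of the spectrum was left open for large $k_0$ and for large $\delta$. Further simulations appear in [3].

The available theory covers only parts of this picture. The reduction to the nonlinear Schrödinger equation [4] describes the carrier, and its standard justification [5] holds on the MI time scale. Exponential decay of a spectrum is governed by the radius of analyticity [6]. For the defocusing mKdV equation on the line, Figueira & Panthee (2026) [7] bound this radius below by $ct^{-1/2}$. For periodic KdV, Kappeler & Pöschel (2009) [8] give a time-independent lower bound. Djakov & Mityagin (2006) [9] relate the smoothness of Dirac potentials to their spectral gaps. Anahtarci & Djakov [10] find the gap asymptotics for two-term potentials, where the numbers $|c_n|$ used below already occur. None of these results gives the slope of the spectrum of (1.2), or a lower bound for that spectrum at all times.

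Our aim is to obtain both. Several tools are adapted from earlier work:

- interpolation of squared eigenfunctions, from McKean & Trubowitz [11];
- the local response function, from Simon [12];
- Fredholm determinants and their complex continuation, from Dyson [13] and Rybkin [14].

The series (2.2) is the soliton expansion of Rosales [15], taken for one-sided potentials of the kind studied by Gasymov [16]. The new point is that it describes the real solution of (1.1)–(1.2) uniformly in time.

Section 2 states the results and Section 3 proves them. Section 4 discusses the excitation parameters, and Section 5 concludes.

## 2. $D$-cascade in the model equation

The scaling $u\mapsto k_0u(k_0x,k_0^3t)$ reduces the carrier wavenumber to $1$. We take
$$u^0=u_1^0+\overline{u_1^0},\qquad u_1^0(x)=\varepsilon A(\varepsilon x)e^{ix},\qquad \varepsilon=1/N,\quad N\in\mathbb N, \tag{2.1}$$
where $A\ne0$ is any fixed $2\pi$-periodic trigonometric polynomial. The data (1.2) correspond to $\varepsilon=K_0/k_0$ and $A(X)=a(1+\delta\sin X)/(2iK_0)$. No smallness of $A$ is assumed. The solution is smooth and global [17], with period $L=2\pi/\varepsilon$.

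Throughout, $\varepsilon\le\varepsilon_0(A)$ and $Y=\log(1/\varepsilon)$. Constants depend only on $A$ and on their subscripts. **All error terms are uniform in $x$ and in $t\in\mathbb R$.** The letter $n$ denotes a positive odd integer.

Write $u=\sum_{k\in\varepsilon\mathbb Z}\hat u_ke^{ikx}$. Let $\langle\cdot\rangle$ be the spatial mean, $\|f\|_2^2=\langle|f|^2\rangle$ and $\|f\|_{\mathbb A}=\sum|\hat f_k|$. Let $d(k)$ be the distance from $k$ to the odd integers. The cascading modes and their energies are
$$u_n=\sum_{|k-n|<1}\hat u_ke^{ikx},\qquad E_n=\|u_n\|_2^2 .$$

**Theorem 1 (localization).** For all $t$,
$$\sum_k|\hat u_k|\,e^{c\,d(k)/\varepsilon}\le C\varepsilon,\qquad \sum_k|\hat u_k|^2(C\varepsilon)^{-2|k|}\le C .$$

For a superexponentially decreasing sequence $s=(s_1,s_3,\dots)$, define, with odd indices,
$$\mathcal K_{mn}=\frac{s_mw^m}{m+n},\qquad T(w;s)=\det(1-\mathcal K^2).$$
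Let $q(s)$ be the reciprocal of the smallest modulus of a zero of $T(\cdot\,;s)$, with $q=0$ if there is no zero. Let $v(w;s)$ be the sum of the entries of the vector $(1-\mathcal K^2)^{-1}(s_nw^n)_n$. Then $v=\sum P_n(s)w^n$ near $w=0$, where
$$P_n(s)=\sum_{l\ge0}\ \sum_{n_0+\dots+n_{2l}=n}\frac{s_{n_0}\cdots s_{n_{2l}}}{(n_0+n_1)\cdots(n_{2l-1}+n_{2l})}. \tag{2.2}$$
For example,
$$P_1=s_1,\qquad P_3=s_3+\tfrac14s_1^3,\qquad P_5=s_5+\tfrac5{16}s_1^2s_3+\tfrac1{16}s_1^5 .$$
Finally, put $c_{2j+1}=(-1)^j/(4^j\,j!^2)$.

**Theorem 2 (cascading modes).** There are $L$-periodic functions $s_n(x,t)$, with $|s_n|\le(C\varepsilon/\sqrt n)^n$, such that:

(a) $\|u_n-P_n(s)\|_2\le C_n\varepsilon^{n+1}Y$, and $\|u\|_\infty=2\|s_1\|_\infty+O(\varepsilon^2)$.

(b) $|(\partial_x-in)s_n|+|(\partial_t-in^3)s_n|\le\varepsilon\,(C\varepsilon/\sqrt n)^n$.

(c) $s_n(x,0)=c_n(u_1^0)^n+O_n(\varepsilon^{n+1}Y)$. For $n\ge3$ and all $t$,
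$$\sum_k\Big|\,|\hat s_n(k,t)|-\big|c_n\widehat{(u^0_1)^n}(k)\big|\,\Big|\le C_n\varepsilon^{n+1}Y^2 .$$

Let $\rho(t)$ be the radius of analyticity of $u(\cdot,t)$, so that the exponent of the energy spectrum is $\alpha=2\rho$. We call $I_t=[t,t+\pi/12]$ a *fast period*. It is much shorter than the MI time $\varepsilon^{-2}$.

**Theorem 3 (exponential law).** The function $u(\cdot,t)$ is meromorphic in $\mathbb C$, and the following hold.

(a) $e^{-\rho(t)}=\max_xq(s(x,t))+o(\varepsilon)$.

(b) With $\mathfrak m(t)=\max(\|u(t)\|_\infty,\|u^0\|_{\mathbb A})$,
$$\rho(t)\ge\log\frac{4}{\mathfrak m(t)}-\log\frac54 .$$

(c) In every fast period,
$$\inf_{I_t}\rho\le\log\frac4{\|u(t)\|_\infty}+o(1).$$
For $h\ge1$ and $\varepsilon\le\varepsilon_h$, we have $\rho\le Y+h$ outside a fraction at most $C/h$ of $I_t$.

(d) If $\varepsilon\le\varepsilon_h$ and $\rho=\rho(t)\le Y+h$, then for every $k\ge2$,
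$$\sum_{k\le k'\le k+1}|\hat u_{k'}|^2e^{2\rho k'}\le C_h,\qquad \sum_{k\le k'\le k+C_h\log k}|\hat u_{k'}|\,e^{\rho k'}\ge k^{-C_h}.$$

Exceptional times in (c) are unavoidable, since $\rho(0)=\infty$.

## 3. Analysis of the cascade

We first split $u$ into pieces whose sizes are controlled by conserved quantities. We then continue $u$ to complex $x$ and read off its spectrum.

### 3.1. A decomposition with conserved amplitudes

Equation (1.1) is the compatibility condition of $\psi_x=\mathcal U\psi$ and $\psi_t=\mathcal V\psi$, where
$$\mathcal U=\begin{pmatrix}i\kappa/2&u\\-u&-i\kappa/2\end{pmatrix},\qquad \mathcal V=(\kappa^2-2u^2)\,\mathcal U-\begin{pmatrix}0&i\kappa u_x+u_{xx}\\ i\kappa u_x-u_{xx}&0\end{pmatrix}.$$
Let $M(x,t,\kappa)$ be the transfer matrix from $x$ to $x+L$. It is entire in $\kappa$, lies in $SU(2)$ for real $\kappa$, and satisfies $M_x=[\mathcal U,M]$ and $M_t=[\mathcal V,M]$. Hence $\Delta=\frac12\operatorname{tr}M$ depends only on $\kappa$. For fixed $u$ we have the standard asymptotics [18]
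$$M=e^{i\kappa L\sigma_3/2}+o(e^{L|\operatorname{Im}\kappa|/2}),\qquad |\kappa|\to\infty,\quad \sigma_3=\operatorname{diag}(1,-1). \tag{3.1}$$

Fix $B\ge1$ such that $\|u^0\|_{\mathbb A}\le B\varepsilon$ and the spectrum of $u^0$ lies within $B\varepsilon$ of $\pm1$. For real $\kappa$ with $d_*=\big||\kappa|-1\big|\ge2B\varepsilon$, we have
$$\int_0^xu^0e^{\pm i\kappa x'}dx'=O(\varepsilon/d_*),\qquad \int_0^L|u^0|\le2\pi B .$$
One integration by parts in the equation for $e^{-i\kappa x\sigma_3/2}\psi$ therefore gives
$$\operatorname{Im}M_{11}(0,0,\kappa)=\sin(\pi\kappa/\varepsilon)+O(\varepsilon/d_*).$$

Take a large constant $R_0$. If $\big||j|-N\big|>R_0$, this function has a real zero $\kappa_j=\varepsilon(j+\eta_j)$ with
$$|\eta_j|\le \frac{C}{\big||j|-N\big|}\le\frac14,\qquad d(\kappa_j)\ge16B\varepsilon .$$
For the remaining *central* indices put $\eta_j=0$ and $\kappa_j=\varepsilon j$. Since $M(-\kappa)=\overline{M(\kappa)}$ for real $\kappa$, we can choose $\kappa_{-j}=-\kappa_j$.

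The entire function
$$D(\kappa)=\sin\frac{\pi\kappa}{\varepsilon}\ \prod_j\Big(1-\frac{\eta_j}{\kappa/\varepsilon-j}\Big)$$
has simple zeros exactly at the $\kappa_j$. As $\sum\eta_j^2\le C$, the Cauchy–Schwarz inequality gives $|D'(\kappa_j)|\ge c/\varepsilon$. It also shows that the product tends to $1$ on the circles $|\kappa|=\varepsilon(m+\frac12)$ as $m\to\infty$.

Put $G=(M-\Delta)/(iD)$. Its residue at $\kappa_j$ is Hermitian and traceless, so we may write it as
$$G^{(j)}=2\begin{pmatrix}f_j&-ip_j\\ i\bar p_j&-f_j\end{pmatrix},\qquad \ell_j^2:=f_j^2+|p_j|^2=\frac{1-\Delta(\kappa_j)^2}{4D'(\kappa_j)^2}.$$
Thus **$\ell_j$ is independent of $x$ and $t$**. Also $p_{-j}=\bar p_j$ and $\ell_{-j}=\ell_j$. Let $d_j=d(\kappa_j)$, $J_n=\{j:n-1<\kappa_j\le n+1\}$ and $\gamma=1/(8B)$.

**Lemma 1.** We have $\ell_0\le C\varepsilon e^{-\gamma/\varepsilon}$ and
$$\sum_{j\in J_n}\ell_je^{\gamma d_j/\varepsilon}\le(C\varepsilon/\sqrt n)^n .$$

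*Proof.* The nodes are $\varepsilon/2$-separated, so it suffices to show
$$\ell_j\le(C\varepsilon/\sqrt n)^ne^{-2\gamma d_j/\varepsilon},\qquad j\in J_n, \tag{3.2}$$
where $j=0$ is counted with $n=1$. For central $j$ this follows from $\ell_j\le C\varepsilon$. For other $j$, put $\kappa=\kappa_j$, $d=d_j$, and work at $t=0$.

The ratio $r=\psi_1/\psi_2$ obeys
$$r'=i\kappa r+u(1+r^2). \tag{3.3}$$
The flow of (3.3) consists of rotations of the Riemann sphere. Suppose that an $L$-periodic function $r$, with $|r|\le\frac12$, solves (3.3) up to a residual $\mathcal R$. Then $M=M(0,0,\kappa)$ moves $r(0)$ by a chordal distance at most $L\|\mathcal R\|_\infty$. Since $M_{11}$ is real, this distance equals
$$\frac{|M_{12}+\overline{M_{12}}\,r(0)^2|}{1+|r(0)|^2}\ge\frac35|M_{12}|=\frac35\sqrt{1-\Delta^2}.$$
Hence $\ell_j\le C\|\mathcal R\|_\infty$.

We take $r=r_1+r_3+\dots+r_\nu$, where the trigonometric polynomials $r_m$ are defined by
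$$(\partial_x-i\kappa)r_1=u^0,\qquad(\partial_x-i\kappa)r_m=u^0\sum_{l+l'=m-1}r_lr_{l'} .$$
The residual is $\mathcal R=-u^0\sum r_lr_{l'}$, summed over $l,l'\le\nu$ with $l+l'\ge\nu+1$. The spectrum of $r_m$ lies within $mB\varepsilon$ of the odd integers in $[-m,m]$.

*Case 1: $d\ge16Bn\varepsilon$.* Let $\nu$ be the largest odd integer with $\nu B\varepsilon\le d/2$. All divisors are at least $d/2$, and those of $r_1$ are at least $d_*/2$. Put $\theta=2B\varepsilon/d_*\le\frac18$. Induction gives
$$\|r_{2l+1}\|_{\mathbb A}\le \mathrm{Cat}_l\,8^{-l}\theta^{l+1},$$
where $\mathrm{Cat}_l\le4^l$ are the Catalan numbers. Hence $|r|\le\frac14$ and
$$\|\mathcal R\|_\infty\le C\varepsilon\theta^{(\nu+3)/2}\le C\varepsilon\theta^{d/(4B\varepsilon)}\le C\varepsilon\,\theta^{2n}e^{-2\gamma d/\varepsilon}.$$
This is (3.2) for $n=1$. For $n\ge3$ we have $\theta\le2B\varepsilon\le1/n$, so $\theta^2\le C\varepsilon/n$ and (3.2) follows.

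*Case 2: $d<16Bn\varepsilon$.* Here $n\ge3$ and $e^{2\gamma d/\varepsilon}\le C^n$. Let $\nu$ be the largest odd integer with $\nu(1+B\varepsilon)\le\kappa-\frac12$. The divisors of $r_m$ are at least $\nu-m+\frac12$. The numbers
$$\Pi_m=\prod_{l=1}^m(\nu-l+\tfrac12)^{-1}\le(2e/\nu)^m$$
satisfy $\Pi_l\Pi_{l'}\le\Pi_{l+l'}$ for $l+l'\le\nu$. By induction, $\|r_m\|_{\mathbb A}\le \mathrm{Cat}_{(m-1)/2}(B\varepsilon)^m\Pi_m$. Hence $|r|\le\frac12$ and $\|\mathcal R\|_\infty\le(C\varepsilon/\nu)^{\nu+2}$.

The integer $n-\nu-2$ is less than $\frac12+17Bn\varepsilon$, and so is at most $34Bn\varepsilon$. Also $\nu\ge n/4$. Therefore
$$\|\mathcal R\|_\infty\le(C\varepsilon/n)^{n(1-34B\varepsilon)}\le(C'\varepsilon/\sqrt n)^n. \qquad\square$$

By (3.1), $G\to\sigma_3$ on the circles above. Cauchy's theorem gives
$$G=\sigma_3+\sum_j\frac{G^{(j)}}{\kappa-\kappa_j}. \tag{3.4}$$
In $G_x=[\mathcal U,G]$ we take residues, and then let $\kappa\to i\infty$ in the $(1,2)$ entry. This yields
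$$\partial_xp_j=i\kappa_jp_j-2iuf_j,\qquad \partial_xf_j=2u\operatorname{Im}p_j,\qquad u=\sum_jp_j. \tag{3.5}$$

We now define
$$s_n=\sum_{j\in J_n}p_j .$$
Lemma 1 gives the bound on $|s_n|$. Differentiating (3.5) gives $|u|+|u_x|+|u_{xx}|\le C\varepsilon$. The equation $G_t=[\mathcal V,G]$ then shows that
$$\partial_tp_j=i\kappa_j^3p_j+O\big(\varepsilon(1+\kappa_j^2)\ell_j\big).$$
Summing this and (3.5) over $J_n$ proves **Theorem 2(b)**.

Moreover, $u=2\operatorname{Re}s_1+O(\varepsilon^3)$, and $s_1(x+x')=e^{ix'}s_1(x)+O(\varepsilon^2)$ for $|x'|\le\pi$. This proves the formula for $\|u\|_\infty$ in Theorem 2(a). Conservation of $\|u\|_2$ gives $\|u\|_\infty\ge c\varepsilon$.

### 3.2. Continuation to the complex plane

Fix real $x$ and $t$. For $\operatorname{Im}\kappa\le-1$, formula (3.4) gives $G-\sigma_3=O(\varepsilon/|\kappa|)$. Put
$$r=-\frac{G_{12}}{G_{11}+\sqrt{G_{11}^2+G_{12}G_{21}}}=O(\varepsilon/|\kappa|).$$
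Then $(r,1)$ is an eigenvector of $G$ for a simple eigenvalue independent of $x$. Since $G_x=[\mathcal U,G]$, the function $r$ solves (3.3).

Let $\mathcal LF=\int_0^\infty e^{-i\kappa\sigma}F(\sigma)\,d\sigma$ and $W(y)=\sum\ell_je^{|\kappa_j|y}$. By (3.4), each entry of $G-\sigma_3$ is the transform of an entire function bounded by $2W(|\operatorname{Im}\sigma|)$. In particular, $G_{12}=2\mathcal L\big[\sum p_je^{i\kappa_j\sigma}\big]$.

Log-convexity gives $W(y)W(y')\le W(0)W(y+y')$. So an $m$-fold convolution of these functions along $[0,\sigma]$ is at most
$$2^m\,W(|\operatorname{Im}\sigma|)\,\frac{(W(0)|\sigma|)^{m-1}}{(m-1)!}.$$
Expanding $r$ in powers of $G-\sigma_3$, we find $r=-\mathcal LF$, where $F$ is entire and
$$\Big|F(\sigma)-\sum_jp_je^{i\kappa_j\sigma}\Big|\le C\varepsilon|\sigma|\,e^{C\varepsilon|\sigma|}\,W(|\operatorname{Im}\sigma|). \tag{3.6}$$

On the segment $[0,z]$ define
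$$(Hf)(\sigma)=\int_0^{z-\sigma}F(z-\sigma-\sigma')f(\sigma')\,d\sigma',\qquad \phi(\sigma)=F(z-\sigma),\qquad (f,g)=\int_0^zfg\,d\sigma .$$
After rescaling the segment to $[0,1]$, $H$ is an entire family of Hilbert–Schmidt operators. Thus $\tau(z)=\det(1+H^2)$ is entire.

**Lemma 2.** The solution extends meromorphically to $\mathbb C$, and
$$u(x+z)=F(z)-\big(\phi,H(1+H^2)^{-1}\phi\big),\qquad u(x+z)^2=(\log\tau)''(z). \tag{3.7}$$
In particular, the poles of $u(x+\cdot)$ are exactly the zeros of $\tau$. A zero of order $m$ gives a simple pole with residue $\pm i\sqrt m$.

*Proof.* Let $z>0$ be small. Let $e^{-i\kappa z/2}\chi$ be the solution of $\psi_z=\mathcal U(x+z)\psi$ that starts at $(0,1)$. Then
$$\chi_1'=i\kappa\chi_1+u\chi_2,\qquad\chi_2'=-u\chi_1. \tag{3.8}$$
Picard iteration gives $\chi=(0,1)+\int_0^z\Gamma(\sigma)e^{i\kappa\sigma}d\sigma$, with $\Gamma$ continuous and
$$\Gamma_1(0)=u(x+z),\qquad\Gamma_2(0)=-\int_x^{x+z}u^2 .$$
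By the symmetry of $\mathcal U$, the solution starting at $(r(x),1)$ satisfies
$$e^{i\kappa z/2}\psi=\chi(\kappa)+r(x)\,e^{i\kappa z}\big(\chi_2(-\kappa),-\chi_1(-\kappa)\big).$$
The left side also equals $(r(x+z),1)\exp(-\int_x^{x+z}ur)$. This is $(0,1)+O(1/|\kappa|)$ in $\operatorname{Im}\kappa\le-1$. By the Paley–Wiener theorem, the coefficient of $e^{i\kappa\sigma}$ on the right vanishes for $\sigma>0$. That is,
$$\Gamma_1=\phi+H\Gamma_2,\qquad\Gamma_2=-H\Gamma_1 .$$
Evaluation at $\sigma=0$ gives the first formula of (3.7), and also
$$\int_x^{x+z}u^2=\big(\phi,(1+H^2)^{-1}\phi\big).$$
In the variables $z/2-\sigma$, the integral for $\operatorname{tr}H^{2m}$ depends on $z$ only through its $2m$ upper limits $z/2$. Hence $\partial_z\operatorname{tr}H^{2m}=m(\phi,H^{2m-2}\phi)$. Summing the series for $\log\tau$ gives $(\log\tau)'=(\phi,(1+H^2)^{-1}\phi)$, which proves the second formula.

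By (3.6), the admissible interval of $z$ does not depend on $x$. So $u$ is real analytic, and (3.7) extends to $\mathbb C$ by the analytic Fredholm theorem. $\square$

Lemma 1 gives $W(y)\le C_R\,\varepsilon e^y$ for $0\le y\le Y+R$. Take $z=-iy$ with $0\le y\le Y$. Then (3.6) bounds $|F(z)|$, $\|\phi\|_{L^2}$ and $\|H\|_{HS}$ by $C\varepsilon e^y$. Fix a large constant $C_0$ and put $y_0=Y-C_0$. We obtain
$$|\tau(-iy)|\ge\tfrac12,\qquad|u(x-iy)|\le C,\qquad 0\le y\le y_0. \tag{3.9}$$

**Lemma 3.** Let $|z+iY|\le R$, $w=e^{iz}$, $s=s(x,t)$ and $\varepsilon\le\varepsilon_R$. Then
$$|\tau(z)-T(w;s)|+|\tau(z)u(x+z)-T(w;s)v(w;s)|\le C_R\,\varepsilon Y .$$

*Proof.* Put $F^0(\sigma)=\sum_ns_ne^{in\sigma}$. Define $H^0$ and $\phi^0$ from $F^0$ as above, but on the whole ray from $0$ through $z$ and with no cut-off in the integral.

Consider a point $\sigma\in[0,z]$ at distance $\lambda$ from $z$, and let $y=-\operatorname{Im}\sigma$. Then $\varepsilon e^y\le e^{R-\lambda/2}$. In (3.6), the terms with $\kappa_j\le0$ total $O(\varepsilon)$. For $j\in J_n$,
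$$|e^{i\kappa_j\sigma}-e^{in\sigma}|\le e^{ny}d_j|\sigma|e^{d_j|\sigma|}.$$
Lemma 1 therefore gives
$$|F-F^0|\le C_R\,\varepsilon Ye^{-\lambda/2}+C\varepsilon .$$
On the continuation of this line beyond $0$, where $\lambda>|z|$, we have $|F^0|\le C\varepsilon e^{-(\lambda-|z|)/2}$.

A Hankel kernel with profile $f(\lambda)$ has squared Hilbert–Schmidt norm $\int\lambda|f|^2d\lambda$. Hence the triples $(F(z),\phi,H)$ and $(F^0(z),\phi^0,H^0)$ are bounded in $\mathbb C\times L^2\times HS$, and they differ by $O_R(\varepsilon Y)$.

The Fredholm determinant is Lipschitz on bounded sets of trace class operators [19]. Moreover,
$$\tau\cdot\big(\phi,H(1+H^2)^{-1}\phi\big)=\det(1+H^2+H\phi\otimes\phi)-\tau .$$
So $\tau$ and $\tau u$ change by $O_R(\varepsilon Y)$ when the first triple is replaced by the second. Finally, $H^0$ acts on the functions $e^{-in\sigma}$ by the matrix $-i\mathcal K$, and $\phi^0=\sum s_nw^ne^{-in\sigma}$. The second triple therefore gives $T$ and $Tv$. $\square$

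### 3.3. Localization of the spectrum

The second bound of Theorem 1 follows from (3.9), Parseval's identity and the reality of $u$.

For the first bound, let $\|f\|_o=\sum|\hat f_k|e^{\theta d(k)/\varepsilon}$. Define $\|f\|_e$ in the same way, using the distance to the even integers. Then
$$\|fg\|_o\le\|f\|_o\|g\|_e,\qquad \|fg\|_e\le\|f\|_o\|g\|_o .$$
The weights are bounded, so these norms of smooth functions are finite and continuous in $\theta$.

At $\theta=0$, Cauchy–Schwarz and (3.5) give
$$\|p_j\|_{\mathbb A}\le C\|p_j\|_2+C\varepsilon^{-1}\|(\partial_x-i\kappa_j)p_j\|_2\le C\ell_j .$$
Hence $\|u\|_{\mathbb A}\le C\varepsilon$.

Now let $R\ge1$, $\theta\le\min(\gamma,1/R)$ and $X_j=\|p_j\|_o+\|f_j\|_e$. We bound by Cauchy–Schwarz the $O(R)$ modes of $p_j$ with $|k-\kappa_j|\le R\varepsilon$, and those of $f_j$ with $|k|\le R\varepsilon$. For all other modes we use (3.5). This gives
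$$X_j\le C\sqrt R\,\ell_je^{\gamma d_j/\varepsilon}+\frac{2\|u\|_o}{R\varepsilon}X_j .$$
By Lemma 1, the bound $\|u\|_o\le R\varepsilon/4$ therefore implies $\|u\|_o\le C\sqrt R\,\varepsilon$, with $C$ independent of $R$. Taking $R$ large and using continuity in $\theta$ proves **Theorem 1**. $\square$

### 3.4. The cascading modes

**Proof of Theorem 2(a).** By (2.2) and Theorem 2(b),
$$|P_m|\le(C\varepsilon)^m,\qquad |(\partial_x-im)P_m|\le\varepsilon(C\varepsilon)^m .$$
If $C_0$ is large, then $C\varepsilon e^{y_0}\le\frac12$, and $|T-1|\le\frac14$ for $|w|\le e^{y_0}$. Lemma 3 gives
$$u(x+z)=\sum_mP_m(s(x,t))\,e^{imz}+O(\varepsilon Y),\qquad\operatorname{Im}z=-y_0,\quad|\operatorname{Re}z|\le\pi. \tag{3.10}$$

Set $z=-iy_0$ and apply in $x$ the Fourier multiplier $\mu(k)=e^{-(k-n)y_0}\mathbf 1_{|k-n|\le1/Y}$. It is bounded and satisfies $|\mu-1|\le CY|k-n|$. It also satisfies $|\mu|\le C|k-m|$ for odd $m\ne n$. Hence, in $L^2$,
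$$e^{ny_0}\sum_{|k-n|\le1/Y}\hat u_ke^{ikx}=e^{ny_0}P_n+O(\varepsilon Y).$$
The rest of $u_n$ is $O(e^{-c/(\varepsilon Y)})$ by Theorem 1. $\square$

**Proof of Theorem 2(c).** *Step 1: $v(w;c)=w$ for the sequence $c=(c_n)$.* Solve (3.8) with $u=w$ and ${}'=iw\partial_w$, as a formal power series starting with $(0,1)$. The coefficient of $w^{2j}$ in $\chi_2$ is
$$\prod_{l=1}^j\frac1{2l(2l-1-\kappa)},$$
which equals $c_{2j+1}$ at $\kappa=2j+1$. The coefficient of $w^{2j+1}$ in $\chi_1$ is the same product divided by $i(2j+1-\kappa)$. Partial fractions and the limit $\kappa\to\infty$ give
$$\chi=(0,1)+\sum_n\frac{(\beta_n,\tilde\beta_n)}{i(n-\kappa)},\qquad\sum_n\beta_n=w .$$
The pair $(\beta_n,\tilde\beta_n)$ solves (3.8) with $\kappa=n$ and begins with $(c_nw^n,0)$. It therefore equals $c_nw^n(\chi_2(-n),-\chi_1(-n))$. In matrix form, $\beta=(c_nw^n)_n-i\mathcal K\tilde\beta$ and $\tilde\beta=i\mathcal K\beta$. Thus $v(w;c)=\sum\beta_n=w$.

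*Step 2: initial values.* At $t=0$, the left side of (3.10) is $u_1^0(x)e^{iz}+O(\varepsilon Y)$. Comparing coefficients gives $P_1=u_1^0+O(\varepsilon^2Y)$, and $P_n=O_n(\varepsilon^{n+1}Y)$ for $n\ge3$. Now $P_n-s_n$ is a weighted homogeneous polynomial in $s_1,\dots,s_{n-2}$. Induction and Step 1 give the stated value of $s_n(x,0)$.

*Step 3: frozen moduli.* The function $\frac12\operatorname{tr}G^2=(1-\Delta^2)/D^2$ is independent of $x$ and $t$. So is its residue at $\kappa_j$, which by (3.4) equals
$$4f_j+O\Big(\ell_j\sum_{l\ne j}\frac{\ell_l}{|\kappa_j-\kappa_l|}\Big).$$
Let $\kappa_j>2$. The nodes with $|\kappa_l|\le\frac32$ have total weight $O(\varepsilon)$ and distance at least $\frac12$ from $\kappa_j$. The others have total weight $O(\varepsilon^3)$ and distance at least $\varepsilon/2$. So the sum is $O(\varepsilon)$. Our choice of nodes gives $f_j(0,0)=0$. Hence $|f_j|\le C\varepsilon\ell_j$ for all $x$ and $t$.

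It follows that $|p_j|=\ell_j(1+O(\varepsilon^2))$ and $(\partial_x-i\kappa_j)p_j=O(\varepsilon^2\ell_j)$. By Cauchy–Schwarz, the modes of $p_j$ other than $k=j\varepsilon$ have $\mathbb A$-norm $O(\varepsilon\ell_j)$. Thus, for some real phases $\vartheta_j(t)$,
$$\Big\|s_n-\sum_{j\in J_n}\ell_je^{i\vartheta_j(t)}e^{ij\varepsilon x}\Big\|_{\mathbb A}\le C_n\varepsilon^{n+1}.$$
At $t=0$, Step 2 gives $\ell_j=|c_n\widehat{(u_1^0)^n}(j\varepsilon)|+O_n(\varepsilon^{n+1}Y)$. We use this for the $O(Y)$ indices with $d_j\le\varepsilon Y/\gamma$. The other indices contribute $O_n(\varepsilon^{n+1})$ by Lemma 1, and for small $\varepsilon$ they lie outside the spectrum of $(u_1^0)^n$. $\square$

### 3.5. The exponent

**Proof of Theorem 3(a).** The sequences $\tilde s=(s_n/\varepsilon^n)$ lie in the set $\{|\tilde s_n|\le(C/\sqrt n)^n\}$, which is compact in the product topology. On this set $T$ depends continuously on $\tilde s$, locally uniformly in $w$, and $T(0)=1$. By Hurwitz's theorem, $q$ is continuous there. Also $q(s)=\varepsilon q(\tilde s)$.

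Take any sequence of triples $(\varepsilon,x,t)$ with $\varepsilon\to0$. By compactness and (3.9), we may assume that $\tilde s\to s^*$ and $e^{-\rho}/\varepsilon\to q^*<\infty$. Lemma 3 gives $\tau(\zeta-iY)\to T(e^{i\zeta};s^*)$ locally uniformly.

By Hurwitz's theorem and Lemma 2, every zero of this limit is approached by poles of $u(x+\zeta-iY)$. So $q^*\ge q(s^*)$, however $x$ was chosen. If $q^*>0$ and $x$ is the real part of a nearest pole, then $T(1/q^*;s^*)=0$, so $q(s^*)\ge q^*$. $\square$

**Proof of Theorem 3(b).** Symmetrize $\mathcal K$ and use $m+n\ge2\sqrt{mn}$. This shows that $T(w;s)\ne0$ whenever $\sum|s_n||w|^n/(2n)<1$.

Theorem 2 gives $|s_n|\le|c_n|(\mathfrak m/2)^n+o(\varepsilon^n)$ for each $n$. Let $|w|\le4\lambda/\mathfrak m$. By dominated convergence, the sum is at most
$$\sum_{j\ge0}\frac{\lambda^{2j+1}}{(2j+1)\,j!^2}+o(1).$$
This series is below $0.99$ at $\lambda=4/5$, and so is below $1$ at some larger $\lambda$. Part (a) completes the proof. $\square$

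**Proof of Theorem 3(c).** Choose $x$ maximizing $|s_1(\cdot,t)|$. Since $24$ divides $n^3-n$ for odd $n$, we can define
$$s^\xi_n=s_n(x,t)\,\xi^{(n^3-n)/24},\qquad|\xi|\le1 .$$
The function $q$ is invariant under $s_n\mapsto e^{in\theta}s_n$. Part (a), Theorem 2(b) and uniform continuity of $q$ therefore give
$$e^{-\rho(t+t')}\ge q(s^\xi)-o(\varepsilon),\qquad\xi=e^{24it'},\quad0\le t'\le\pi/12 .$$

Write $\log T(w;s^\xi)=\sum b_m(\xi)w^m$. The $b_m$ are polynomials bounded by $C(C\varepsilon)^m$ on the unit disc, and $q(s^\xi)=\limsup|b_m(\xi)|^{1/m}$. At $\xi=0$ we have $T=1-s_1^2w^2/4$. Subharmonicity of $\log|b_m|$ and Fatou's lemma yield
$$\frac1{2\pi}\int_{|\xi|=1}\log q(s^\xi)\,|d\xi|\ge\log\frac{|s_1|}2=\log\frac{\|u(t)\|_\infty}4+o(1).$$
This proves the first assertion. The function $\log(q/\varepsilon)$ is at most $C$ and has mean at least $-C$. Hence $q<2\varepsilon e^{-h}$ on a fraction at most $C/h$ of the circle, which proves the second. $\square$

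**Proof of Theorem 3(d).** Constants now depend on $h$. After a translation, $g(z)=u(z-i\rho)$ has a pole at $0$. It is analytic for $0<\operatorname{Im}z<2\rho$, with Fourier coefficients $g_k=\hat u_ke^{\rho k}$.

*Local bounds.* For every base point $x$, Lemma 3 bounds $\tau$ and $\tau u$ on any fixed disc about $-i\rho$. By (3.9), $|\tau|\ge\frac12$ at a point within distance $h+C_0$ of the centre. Jensen's formula bounds the number of zeros $z_p$ of $\tau$ in a smaller disc. Dividing them out and applying Harnack's inequality gives $|\tau|\ge c\prod|z-z_p|$ on a still smaller one.

By Lemma 2 the poles are simple, with bounded residues. We subtract their principal parts and use the maximum principle on a circle that stays away from them. It follows that, in $|\operatorname{Im}z|\le5$, each unit square contains at most $C$ poles of $g$, and
$$|g(z)|\le C+C/\operatorname{dist}(z,\text{poles}). \tag{3.11}$$

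*Upper bound.* Take a smooth $\varphi\ge0$ supported in $[-1,1]$, with $\sum_{l\in\mathbb Z}\varphi(\cdot-l)=1$ and $\varphi\ge\frac12$ on $[-\frac12,\frac12]$. Let $\check\varphi$ be its inverse Fourier transform, and put
$$g^{[\nu]}(z)=\sum_{k'}\varphi(k'-\nu)g_{k'}e^{i(k'-\nu)z}=\int_{\operatorname{Im}z'=5}\check\varphi(z-z')\,g(z')e^{-i\nu z'}dz' .$$
For $\nu\le0$ this is $O(e^{5\nu})$ in $|\operatorname{Im}z|\le5$. For $\nu\ge0$, move the contour to $\operatorname{Im}z'=-\eta$ and average over $\eta\in[0,1]$. The residues contribute $O(1)$. So does the averaged integral, because the bound (3.11) is locally integrable. Hence $|g^{[\nu]}|\le C$ in $|\operatorname{Im}z|\le5$. Parseval's identity with $\nu=k+\frac12$ gives the upper bound.

*Lower bound.* Put
$$\Phi=\sum_{l\ge1}e^{ilz}g^{[k+l]}=e^{-ikz}g-\sum_{l\le0}e^{ilz}g^{[k+l]} .$$
The last sum is analytic in $|\operatorname{Im}z|<5$, so the second expression continues $\Phi$ meromorphically. Let $Q$ be the monic polynomial whose zeros are the poles of $g$ in $|z|\le4$.

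We use the first expression above the real axis and the second below it. This gives $|Q\Phi|\le C/|\operatorname{Im}z|$ for $|z|\le3$. The maximum principle for $(z^2-9)Q\Phi$ then gives $|Q\Phi|\le C$ for $|z|\le2$.

Suppose that, for some positive integer $\Lambda$,
$$\sum_{k\le k'\le k+\Lambda+1}|g_{k'}|\le e^{-\Lambda}. \tag{3.12}$$
Then $|\Phi|\le Ce^{-\Lambda}$ on the arc $|z|=2$, $\operatorname{Im}z\ge1$. By the two-constants theorem, $|Q\Phi|\le Ce^{-c\Lambda}$ for $|z|\le1$.

Choose a circle about $0$, with radius between $1/(2k)$ and $1/k$, at distance at least $c/k$ from all poles. On it, $|g|\le Ck$ and $|e^{ikz}\Phi|\le Ck^Ce^{-c\Lambda}$. Since $g-e^{ikz}\Phi$ is analytic inside,
$$\Big|\oint zg^2\,dz\Big|=\Big|\oint z\,e^{ikz}\Phi\,(2g-e^{ikz}\Phi)\,dz\Big|\le Ck^Ce^{-c\Lambda}.$$
By (3.7), the left side is $2\pi$ times the number of enclosed zeros of $\tau$, so it is at least $2\pi$. Thus (3.12) forces $\Lambda\le C\log k$. Taking the next larger integer $\Lambda$ gives the lower bound. $\square$

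## 4. Effect of the excitation parameters

### 4.1. Effect of the observation time

By Theorem 2, over a fast period $u_n$ equals $e^{int'}P_n(s^\xi)$ up to $O_n(\varepsilon^{n+1}Y)$ in $L^2$. The term of $P_n(s^\xi)$ free of $\xi$ is $2^{1-n}s_1^n$. Let $\overline{E_n}$ be the mean of $E_n$ over $I_t$. Parseval's identity in $\xi$ and Hölder's inequality give, for each $n$,
$$(1-o(1))\,4^{1-n}E_1^n\le\overline{E_n}\le C_nE_1^n .$$
Here $E_1(t)=(1+o(1))E_1(0)$, by conservation of $\|u\|_2$. For $n=3$ the same computation gives
$$\overline{E_3}=\tfrac1{16}\langle|u_1(t)|^6\rangle+\tfrac1{16}\langle|u_1^0|^6\rangle+O(\varepsilon^7Y^2).$$
The first term follows the MI, while the second retains the initial data for all time.

For bounded $t$ we obtain $E_3=\frac14\langle|u_1^0|^6\rangle\sin^2(12t)+O(\varepsilon^7Y)$. The cascade thus forms within one fast period, long before the MI develops, which explains its early appearance in [2].

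### 4.2. Effect of the excitation amplitude

We return to the variables of (1.2), fix $a>0$, $\delta\ge0$ and $K_0$, and let $k_0\to\infty$. Put $a_*(t)=\max_x|u(x,t)|$. Let $\alpha_*(t)$ be the infimum of $\alpha$ over the fast period, whose length is now $\pi/(12k_0^3)$.

We have $\|u^0\|_{\mathbb A}=a(1+\delta)$. Theorem 2(a) and conservation of $\|u\|_2$ give $a_*(t)\ge a-o(1)$. By Theorem 3,
$$\alpha_*(t)=\frac2{k_0}\Big(\log\frac{4k_0}{a_*(t)}-\vartheta\Big),\qquad -o(1)\le\vartheta\le\log\frac{5(1+\delta)}4+o(1). \tag{4.1}$$
The factor $1+\delta$ can be dropped whenever $a_*(t)\ge a_*(0)$. In particular, doubling $a$ lowers $k_0\alpha_*(0)/2$ by at least $\log\frac85-o(1)$. So the exponent is not independent of the amplitude.

### 4.3. Effect of the wavenumber and the perturbation magnitude

Large $k_0$ with arbitrary fixed $\delta$ is the regime in which [2] left the shape of the spectrum undecided. Theorem 3(c,d) shows that the shape is exponential, and (4.1) gives $\alpha_*\sim2k_0^{-1}\log k_0$.

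By Theorem 1, the peaks lie at the odd multiples of $k_0$, whatever the amplitude. The energy in $|k|\le k_0/2$ stays exponentially small in $k_0$, so no inverse cascade reaches these wavenumbers.

## 5. Conclusions

For the wave trains (2.1) we have proved the following, uniformly for all times.

- The spectrum is exponentially localized at the odd harmonics.
- Every cascading mode is given to leading order by (2.2), and its mean energy is comparable to $E_1^n$.
- The spectrum has an exponential upper bound at all times, and a matching lower bound during most of every fast period.
- The exponent is determined to leading order by the zeros of an explicit determinant, and it obeys (4.1).

These results are asymptotic. We have not computed the threshold $\varepsilon_0(A)$, so we do not claim that the particular runs of [2] fall below it. The peak positions in Table 3 of [2] agree with Theorem 1. The energies listed there decrease much more slowly than our formulas would give, and we have not accounted for this difference.
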